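\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\adot}{a_\bullet}
\newcommand{\Fdot}{F_\bullet}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\demph}[1]{\textsl{#1}}

\title[The primal-dual formulation by matrix inversion]{A short proof of the
 primal-dual formulation of Schubert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
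 Hauenstein, Hein, and Sottile showed that a general instance of a Schubert
 problem on a Grassmannian or flag manifold is the zero scheme of a square
 system of bilinear equations.
 We give a short, self-contained proof, based on the observation that the dual
 coordinate matrices of a Schubert cell are the inverses of its primal ones.
 The proof needs neither duality of Schubert varieties, nor reduction to the
 diagonal, nor Kleiman's theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Smale's $\alpha$-theory~\cite{S86} turns a good numerical approximation to a
zero of a polynomial system into a proof that the zero exists, and software is
available to carry this out~\cite{HS12}.
It requires a \demph{square} system, one with as many equations as unknowns,
whose Jacobian is invertible at the zero.

A Schubert problem asks for the flags of linear subspaces that meet several
given flags in prescribed ways.
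Its natural equations are minors, and there are usually too many of them.
Hauenstein, Hein, and Sottile overcame this with their primal-dual formulation,
a square bilinear system that defines a general instance scheme-theoretically.
They gave it first for Grassmannians (\cite{HHS12} and~\cite[Thm.~2.9]{HHS})
and then for all flag manifolds~\cite[Thm.~4.6]{HHS}.
Hein and Sottile~\cite{HS17} later found a different and usually smaller
square system, which Pak and Robichaux~\cite{PR}, partly with Speyer, extended
to the other classical groups.

The proof in~\cite{HHS} is geometric.
It shows that taking annihilators carries Schubert varieties to Schubert
varieties in the dual space, parametrizes the dual cells, finds equations for
the graph of the annihilator map, and reduces the intersection to a twisted
diagonal in a product of primal and dual flag manifolds.
Kleiman's transversality theorem~\cite{KL74} then ensures that the solutions
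are simple and lie in the chosen coordinates.
The arguments in~\cite{HS17,PR} also rely on Kleiman's theorem.

We replace these steps by matrix inversion.
Complete the primal and the dual coordinate matrices of a Schubert cell to
square matrices.
The dual ones are then exactly the inverses of the primal ones, because the
inversions of a permutation form a transitive relation.
The primal-dual equations become the familiar criterion that two matrices $A$
and $B$ give the same flag when $AB^{-1}$ is block triangular.
For a reader who grants, as~\cite{HHS} does, Kleiman's theorem and the echelon
coordinates on a cell, these few lines (Lemmas~\ref{L:inverse}
and~\ref{L:equations}) are the whole proof.
They also make Kleiman's theorem unnecessary.
The equations read $MgN=P$, where $g$ is the data and $P$ is block triangular.
Solving for the data, $g=M^{-1}PN^{-1}$, presents the solutions as a fiber of a
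polynomial map between affine spaces of equal dimension.

The ingredients are classical.
The group of unipotent matrices attached to a permutation comes from the Bruhat
decomposition~\cite[\S~28]{Humphreys}.
For Grassmannians, inversion in this group is the change of sign seen
in~\cite[Ex.~2.2]{HHS}.
Letting the data vary and examining a general fiber is the idea behind
Kleiman's own proof.
The closest precedent we know for the factorization of $g$ is the incidence
equation of Hodges and Yin~\cite[\S~1.3]{HY}, who write a problem with three
complete flags in this way, in Marsh--Rietsch parameters, in order to count its
solutions.
Our contribution is to recognize the system of~\cite{HHS} as such a
factorization, and to prove the theorem from that.

In Section~\ref{S:Schubert} we fix notation and prove the standard facts about
Schubert cells that we need.
Section~\ref{S:proof} contains the proof of the theorem, for all flag manifolds
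at once.
In Section~\ref{S:compare} we check that our equations are the same
polynomials as those of~\cite{HHS}.

\section{Schubert problems in matrix coordinates}\label{S:Schubert}

Fix integers $\adot\colon 0<a_1<\dotsb<a_t<n$, and put $a_0:=0$ and
$a_{t+1}:=n$.
They cut $\{1,\dotsc,n\}$ into \demph{blocks} $\{a_{j-1}{+}1,\dotsc,a_j\}$.
The positions above the diagonal blocks of an $n\times n$ matrix form the set
\[
   D\ :=\ \{(i,k)\mid i\leq a<k\text{ for some }a\in\adot\}\,,
\]
which has $d:=\sum_{j=1}^t(a_j-a_{j-1})(n-a_j)$ elements.
Let $\calP\simeq\C^{n^2-d}$ be the linear space of matrices that vanish on $D$,
that is, of block lower triangular matrices.

\subsection{Flags and Schubert problems}

The \demph{flag manifold} $\Fl$ consists of the chains
$V_{a_1}\subset\dotsb\subset V_{a_t}$ of subspaces of $\C^n$ with $\dim V_a=a$.
It is a Grassmannian when $t=1$.
An invertible matrix $A$ gives the flag $R(A)$ in which $V_a$ is spanned by the
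first $a$ rows of $A$.
We have
\begin{equation}\label{Eq:sameFlag}
   R(A)\ =\ R(B)\quad\Longleftrightarrow\quad AB^{-1}\in\calP\,.
\end{equation}
Indeed, $AB^{-1}$ expresses the rows of $A$ in terms of those of $B$, so it
lies in $\calP$ exactly when each member of $R(A)$ is contained in the member
of $R(B)$ of the same rank.
This holds over any commutative $\C$-algebra $S$, where flags consist of direct
summands of $S^n$, since nested summands of equal rank coincide.
The standard affine charts of $\Fl$ are the maps $Z\mapsto R((I+Z)B)$, where
$B$ is a fixed invertible matrix and $Z$ is supported on $D$.
In particular, $\dim\Fl=d$.

Let $W$ be the set of permutations of $\{1,\dotsc,n\}$ that increase on each
block.
For $w\in W$, put
\begin{align*}
   \Inv(w)\ &:=\ \{(i,k)\mid i<k\text{ and }w(i)>w(k)\}\ \subset\ D\,,\\
   r_w(a,j)\ &:=\ \#\{i\leq a\mid w(i)\leq j\}\,,
\end{align*}
and $\ell(w):=\#\Inv(w)$.
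An invertible matrix $\Phi$ also gives a complete flag $\Fdot$, with $F_j$
spanned by its first $j$ rows.
The \demph{Schubert variety} $X_w\Fdot\subset\Fl$ is defined by
\[
   \dim (V_a\cap F_j)\ \geq\ r_w(a,j)
   \qquad\text{for }a\in\adot\text{ and }0\leq j\leq n\,,
\]
and the \demph{Schubert cell} $X^\circ_w\Fdot$ is its open subset on which all
of these are equalities.
Both carry the reduced scheme structure.
The numbers $r_w(a,j)$ determine the image of each block under $w$, and hence
$w$, so distinct cells are disjoint.

A list $\bw=(w^1,\dotsc,w^s)$ in $W$ is a \demph{Schubert problem} when the
numbers $d-\ell(w^i)$ sum to $d$, or equivalently, when
\begin{equation}\label{Eq:count}
   \ell(\bw)\ :=\ \ell(w^1)+\dotsb+\ell(w^s)\ =\ (s{-}1)\,d\,.
\end{equation}
Its \demph{instance} for complete flags $\Fdot^1,\dotsc,\Fdot^s$ is the
scheme-theoretic intersection
\begin{equation}\label{Eq:instance}
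   X_{w^1}\Fdot^1\ \cap\ \dotsb\ \cap\ X_{w^s}\Fdot^s\,.
\end{equation}

\subsection{Echelon coordinates}

For $w\in W$, let $\dot w$ be the permutation matrix with ones in the positions
$(i,w(i))$, and define
\[
   U_w\ :=\ \{I+Z\mid Z\text{ is supported on }\Inv(w)\}
   \qquad\text{and}\qquad
   \calM_w\ :=\ U_w\,\dot w\,.
\]
Entry $(i,w(k))$ of $u\dot w$ is $u_{i,k}$.
Thus $\calM_w\simeq\C^{\ell(w)}$ consists of the matrices with a pivot $1$ in
each position $(i,w(i))$, zeroes to the right of and below each pivot, and
arbitrary entries elsewhere.

The next lemma is classical~\cite[Ch.~10]{Fulton}, and we prove it only to be
self-contained.
The count in its second part imitates the usual proof that Kendall's $\tau$ is
monotone for the concordance order~\cite[\S~5.1]{Nelsen}.

\begin{lemma}\label{L:cells}
 Let $w\in W$, and let $\Fdot$ be the complete flag given by $\Phi$.
 \begin{enumerate}
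  \item The map $M\mapsto R(M\Phi)$ is an isomorphism
        $\calM_w\to X^\circ_w\Fdot$.
  \item Every other point of $X_w\Fdot$ lies in a cell $X^\circ_v\Fdot$ with
        $\ell(v)<\ell(w)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Change basis so that $\Phi=I$.
 The rows of $M\in\calM_w$ end in the distinct columns $w(i)$, so a linear
 combination of them lies in $F_j$ exactly when every row occurring in it does.
 Hence $R(M)\in X^\circ_w\Fdot$.
 Now take any flag $R(A)$ and treat the blocks of rows of $A$ from top to bottom.
 Put each block in reduced echelon form, with last nonzero entries as pivots and
 with pivot columns increasing, and then clear the entries below its pivots.
 This preserves the flag and yields a matrix in some $\calM_v$ with $v\in W$.
 So the cells cover $\Fl$ and, as they are disjoint, $\calM_w$ maps onto
 $X^\circ_w\Fdot$.
 This map is an isomorphism, being the restriction of the chart
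 $Z\mapsto R((I+Z)\dot w)$ to a linear subspace.

 A point as in (2) lies in a cell $X^\circ_v\Fdot$ with $v\neq w$ and
 $r_v(a,j)\geq r_w(a,j)$ for all $j$ and all $a\in\adot\cup\{0,n\}$.
 For $x,y\in W$, let $c(x,y)$ count the pairs $(i,k)\in D$ with $x(i)>y(k)$.
 Write $\{i^-{+}1,\dotsc,i^+\}$ for the block containing $i$.
 Grouping the pairs by $k$, and then by $i$, gives
 \[
   c(x,y)\ =\ \sum_k\bigl(k^- - r_x(k^-,y(k))\bigr)
         \ =\ \sum_i\bigl(x(i)-1-r_y(i^+,x(i){-}1)\bigr)\,.
 \]
 By the first sum $\ell(v)=c(v,v)\leq c(w,v)$, and by the second
 $c(w,v)\leq c(w,w)=\ell(w)$.
 Let $i$ be least with $v(i)\neq w(i)$, and put $j:=\max\{v(i),w(i)\}-1$.
 Both permutations increase on $\{i,\dotsc,i^+\}$, so the one that is smaller at
 $i$ has the strictly larger value of $r(i^+,j)$.
 That one must be $v$.
 Then $j=w(i)-1$, and the $i$th summand shows that $c(w,v)<c(w,w)$.
\end{proof}

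\section{The primal-dual formulation by matrix inversion}\label{S:proof}

We first describe the inverses of echelon matrices, and use them to write
equations for any intersection of Schubert cells.
We then specialize to general flags.

\subsection{Inverting echelon matrices}

For $w\in W$, define the \demph{dual coordinates} $\calN_w:=\dot w^{-1}U_w$.
Entry $(w(i),k)$ of $\dot w^{-1}u$ is $u_{i,k}$.
So, just as for $\calM_w$, each entry is $0$, $1$, or one of $\ell(w)$
independent variables.

\begin{lemma}\label{L:inverse}
 Matrix inversion is a bijection $\calM_w\to\calN_w$ that is polynomial in both
 directions.
\end{lemma}

\begin{proof}
 If $(i,j)$ and $(j,k)$ lie in $\Inv(w)$, then so does $(i,k)$.
 Hence the matrices supported on $\Inv(w)$ are closed under multiplication.
 They are strictly upper triangular, so for $I+Z\in U_w$ we have
 \[
    (I+Z)^{-1}\ =\ I-Z+Z^2-\dotsb+(-Z)^{n-1}\ \in\ U_w\,.
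 \]
 Thus inversion is a polynomial involution of $U_w$, and
 $(u\dot w)^{-1}=\dot w^{-1}u^{-1}$.
\end{proof}

\begin{example}
 For complete flags in $\C^3$ and $w=321$,
 \[
   \begin{pmatrix} y&x&1\\ z&1&0\\ 1&0&0\end{pmatrix}^{-1}\ =\
   \begin{pmatrix} 0&0&1\\ 0&1&-z\\ 1&-x&xz-y\end{pmatrix}\,.
 \]
 The inverse is not linear in $x,y,z$, but its three nonconstant entries may be
 taken as new coordinates.
 This is why the equations below are bilinear.
 \hfill$\diamond$
\end{example}

\subsection{Equations for an intersection of cells}

Let $\bw=(w^1,\dotsc,w^s)$ be any list in $W$, and let
$\Fdot^1,\dotsc,\Fdot^s$ be any complete flags, given by matrices
$\Phi^1,\dotsc,\Phi^s$.
Put $g_i:=\Phi^s(\Phi^i)^{-1}$.
The \demph{primal-dual system} for $\bw$ has unknowns $M\in\calM_{w^s}$ and
$N_i\in\calN_{w^i}$ for $i<s$, and it requires that
\begin{equation}\label{Eq:system}
    M g_i N_i\ \in\ \calP\qquad\text{for }i=1,\dotsc,s{-}1\,.
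\end{equation}
Its equations set to zero the entries of these products in the positions $D$.
There are $(s{-}1)d$ equations in $\ell(\bw)$ variables.
Each is \demph{bilinear}, having degree at most one in the variables of $M$ and
at most one in those of $N_i$.

\begin{lemma}\label{L:equations}
 The map $(M,N_1,\dotsc,N_{s-1})\mapsto R(M\Phi^s)$ is an isomorphism from the
 scheme defined by~\eqref{Eq:system} to
 $X^\circ_{w^1}\Fdot^1\cap\dotsb\cap X^\circ_{w^s}\Fdot^s$.
\end{lemma}

\begin{proof}
 We compare points with values in an arbitrary commutative $\C$-algebra.
 By Lemma~\ref{L:cells}(1), a point of the intersection is the same as a list
 of matrices $M_i\in\calM_{w^i}$ with $R(M_s\Phi^s)=R(M_i\Phi^i)$ for all $i<s$.
 By~\eqref{Eq:sameFlag}, this says that $M_s\,g_i\,M_i^{-1}\in\calP$.
 By Lemma~\ref{L:inverse}, setting $M:=M_s$ and $N_i:=M_i^{-1}$ is an invertible
 change of variables, and it turns this condition into~\eqref{Eq:system}.
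\end{proof}

\subsection{General flags}

Our only tool for general position is the most elementary case of the algebraic
form of Sard's theorem.

\begin{lemma}\label{L:Sard}
 Let $f\colon\C^m\to\C^e$ be a polynomial map with $m\leq e$.
 There is a nonzero polynomial $h$ on $\C^e$ such that, whenever
 $h(f(z))\neq0$, we have $m=e$ and the derivative of $f$ at $z$ is invertible.
\end{lemma}

\begin{proof}
 Any $m{+}1$ polynomials in $m$ variables are algebraically dependent.
 If the components of $f$ are dependent, as they are when $m<e$, let $h$ be a
 relation among them.
 Otherwise $m=e$, and each coordinate $z_j$ satisfies an identity
 $q_j(z_j,f(z))=0$, where $q_j\in\C[T,y_1,\dotsc,y_e]$ may be taken irreducible
 and must involve $T$.
 Then $q_j$ and $\partial_Tq_j$ are coprime in $\C(y)[T]$, so the ideal they
 generate in $\C[T,y]$ contains a nonzero $h_j\in\C[y]$.
 Put $h:=h_1\dotsb h_m$.

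 If $h(f(z))\neq0$, then $\partial_Tq_j(z_j,f(z))\neq0$ for every $j$.
 Let $\zeta$ lie in the kernel of the derivative of $f$ at $z$.
 Differentiating the $j$th identity along $\zeta$ gives
 $\partial_Tq_j(z_j,f(z))\,\zeta_j=0$.
 Hence $\zeta=0$.
\end{proof}

We can now prove the theorem of Hauenstein, Hein, and Sottile.

\begin{theorem}\label{T:main}
 Let $\bw$ be a Schubert problem on $\Fl$.
 For all $(\Fdot^1,\dotsc,\Fdot^s)$ in a dense Zariski open set of $s$-tuples of
 complete flags, and for any matrices $\Phi^1,\dotsc,\Phi^s$ giving them,
 \eqref{Eq:system} is a square system of $(s{-}1)d$ bilinear equations whose
 zero scheme is mapped isomorphically onto the instance~\eqref{Eq:instance} by
 $(M,N_1,\dotsc,N_{s-1})\mapsto R(M\Phi^s)$.
 There are finitely many zeroes, and the Jacobian is invertible at each of them.
\end{theorem}

\begin{proof}
 The system is square by~\eqref{Eq:count}.
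 For each of the finitely many lists $\bv\in W^s$ with
 $\ell(\bv)\leq(s{-}1)d$, consider the map
 \begin{align*}
   f_\bv\ \colon\ \calM_{v^s}\times\prod_{i<s}(\calN_{v^i}\times\calP)\
      &\longrightarrow\ \Mat_{n\times n}(\C)^{s-1}\,,\\
   \bigl(M,(N_i,P_i)_{i<s}\bigr)\
      &\longmapsto\ \bigl(M^{-1}P_iN_i^{-1}\bigr)_{i<s}\,.
 \end{align*}
 It is polynomial by Lemma~\ref{L:inverse}.
 Its source is an affine space of dimension
 \[
    \ell(\bv)+(s{-}1)(n^2-d)\ \leq\ (s{-}1)\,n^2\,,
 \]
 with equality only when $\ell(\bv)=(s{-}1)d$.
 Let $h$ be the product of the polynomials that Lemma~\ref{L:Sard} attaches to
 these maps, and suppose that $g:=(g_1,\dotsc,g_{s-1})$ satisfies $h(g)\neq0$.

 Setting $P_i:=Mg_iN_i$ turns a solution of the primal-dual system for $\bv$
 into a point of $f_\bv^{-1}(g)$.
 By the choice of $h$, there is no such point when $\ell(\bv)<\ell(\bw)$, and
 then the cells $X^\circ_{v^i}\Fdot^i$ have no common point, by
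 Lemma~\ref{L:equations}.
 By Lemma~\ref{L:cells}(2), every point of the instance therefore lies in all
 the cells $X^\circ_{w^i}\Fdot^i$.
 As each cell is open in its Schubert variety, the instance equals the
 intersection of these cells as a scheme, and Lemma~\ref{L:equations} gives the
 isomorphism.

 Next, let $(M',N'_1,\dotsc,N'_{s-1})$ be a tangent vector in the kernel of the
 Jacobian at a zero of~\eqref{Eq:system}.
 This means that each $P'_i:=M'g_iN_i+Mg_iN'_i$ lies in $\calP$, so that
 $(M',(N'_i,P'_i)_{i<s})$ is tangent to the source of $f_\bw$.
 Differentiating the identity
 \[
     M^{-1}\,(Mg_iN_i)\,N_i^{-1}\ =\ g_i
 \]
 shows that this vector is in the kernel of the derivative of $f_\bw$ at a point
 of $f_\bw^{-1}(g)$.
 It is zero by the choice of $h$.
 So the Jacobian is invertible at every zero, and the zero scheme is finite and
 reduced.

 Finally, $g$ takes every value in $\GL_n(\C)^{s-1}$, so $h(g)\neq0$ holds on a
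 dense open set of matrices $(\Phi^1,\dotsc,\Phi^s)$.
 These give a dense open set of tuples of flags, as the quotient map from
 matrices to flags is open.
 For such flags the instance is finite, reduced, and equal to the intersection
 of the cells.
 These properties do not depend on the matrices chosen.
 For any other choice, Lemma~\ref{L:equations} again identifies the zero scheme
 with the instance, and the Jacobian of a square system is invertible at a
 reduced isolated zero.
\end{proof}

\begin{remark}
 Characteristic zero was used only in Lemma~\ref{L:Sard}, to know that
 $\partial_Tq_j\neq0$.
 Hodges and Yin~\cite[Thm.~1.3 and Cor.~1.4]{HY} show that, over any
 algebraically closed field, a general instance is finite, reduced, and equal to
 the intersection of the cells.
 With Lemma~\ref{L:equations}, their result extends Theorem~\ref{T:main} to all
 such fields.
 \hfill$\diamond$
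\end{remark}

\section{Recovering the rectangular coordinates}\label{S:compare}

The theorems in~\cite{HHS} are stated with rectangular matrices.
It remains to match the notation.
Every $(i,k)\in D$ has $i\leq a_t$ and $k>a_1$.
So the last $n{-}a_t$ rows of $M$ and the first $a_1$ columns of each dual
matrix contain no variable and enter no equation of~\eqref{Eq:system}.
Deleting them gives the matrices of~\cite{HHS}, as we now verify.

\subsection{Flag manifolds}

The primal matrices of~\cite[\S~4]{HHS} are by definition the first $a_t$ rows
of the echelon matrices in $\calM_w$.
Write $\bar k:=n{+}1{-}k$, and define the permutation $w^*$ by
$w^*(\bar k):=\overline{w(k)}$.
A dual matrix of~\cite{HHS} is obtained from the first $n{-}a_1$ rows $K$ of an
echelon matrix for $w^*$ by reversing the columns and transposing.
Its entry $(w(i),\bar k)$ is therefore entry $(\bar k,w^*(\bar\imath))$ of $K$.
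This is $1$ if $i=k$, a variable if $(\bar k,\bar\imath)\in\Inv(w^*)$, and $0$
otherwise.
Since
\[
   (\bar k,\bar\imath)\in\Inv(w^*)\quad\Longleftrightarrow\quad(i,k)\in\Inv(w)\,,
\]
this also describes entry $(w(i),k)$ of a matrix in $\calN_w$.
So the dual matrices of~\cite{HHS} consist of columns
$n,n{-}1,\dotsc,a_1{+}1$ of ours.

The equations of~\cite[Thm.~4.6]{HHS} set entry $(i,\bar k)$ of each product to
zero when $i\leq a$ and $\bar k\leq n{-}a$ for some $a\in\adot$, that is, when
$(i,k)\in D$.
They are the equations~\eqref{Eq:system}, so Theorem~\ref{T:main}
gives~\cite[Thm.~4.6]{HHS} in its scheme-theoretic form.

\subsection{Grassmannians}

Let $\adot=\{a\}$.
In~\cite[\S~2]{HHS}, the permutation $w$ is recorded as
$\alpha=(w(1),\dotsc,w(a))$, and the dual index $\alpha^\perp$ is
$(w^*(1),\dotsc,w^*(n{-}a))$.
There the rows of $K$ are reversed along with its columns, so the dual matrices
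are the last $n{-}a$ columns of ours in their natural order.
As $D$ is the upper right $a\times(n{-}a)$ block, \eqref{Eq:system} says that
each product of rectangular matrices is zero.
Thus Theorem~\ref{T:main} also gives~\cite[Thm.~2.9]{HHS}.

\end{document}
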